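\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\N{\mathbb N}
\def\R{\tilde R}
\def\rr{\tilde{r}}
\def\wred{w_{\mathrm{red}}}
\def\wblue{w_{\mathrm{blue}}}

\begin{document}

\title{Online size Ramsey numbers: Path vs path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online Ramsey game for the $n$-vertex path $P_n$, Builder selects edges of $K_\N$ one by one and Painter colours each of them red or blue at once. The online size Ramsey number $\rr(P_n,P_n)$ is the least number of rounds within which Builder can force a monochromatic $P_n$. Since 2008 the best bounds have been $2n-3\le \rr(P_n,P_n)\le 4n-7$, due to J.~Grytczuk, H.~Kierstead and P.~Pra\l at. We show that neither of them is asymptotically tight, by proving that
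$\frac73n-O(\sqrt n)\le \rr(P_n,P_n)\le \big(4-\frac1{32}\big)n+O(1)$.
The lower bound holds for cycles as well.
\end{abstract}

\section{Introduction}

For finite graphs $G$ and $H$, the game $\R(G,H)$ has two players, Builder and Painter, and its board is the complete graph $K_\N$. A round consists of Builder selecting an uncoloured edge and Painter making it red or blue. Play stops once the board contains a red $G$ or a blue $H$. The least number of rounds within which Builder can guarantee this is the \emph{online size Ramsey number} $\rr(G,H)$. Games of this kind were introduced by Beck \cite{beck} and, independently, by Kurek and Ruci\'nski \cite{kr}.

Paths are among the most studied targets. Grytczuk, Kierstead and Pra\l at \cite{gkp} proved that $\ell+n-3\le\rr(P_\ell,P_n)\le 2\ell+2n-7$, and several small values were found in \cite{gkp} and \cite{pralat}. When $\ell$ is much smaller than $n$, the problem is now well understood. Cyman, Dzido, Lapinskas and Lo \cite{cdll} showed that $\rr(P_\ell,P_n)\ge (3n+\ell-7)/2$ for $n\ge\ell\ge5$, and Bednarska-Bzd\k{e}ga \cite{bb} proved the upper bound $5n/3+12\ell$. Mond and Portier \cite{mp} obtained the lower bound $5n/3+\ell/9-4$ for $\ell\ge 10$, which was strengthened by Adamska and Adamski \cite{aa}. None of these results improves the bounds
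\begin{equation}\label{old}
2n-3\le \rr(P_n,P_n)\le 4n-7
\end{equation}
in the diagonal case, and \eqref{old} is still listed as the best known estimate by Beilis and Curbelo \cite{bc}. Our main result improves both multiplicative constants.

\begin{theorem}\label{main}
$\displaystyle \frac73\,n-O(\sqrt n)\le \rr(P_n,P_n)\le \Big(4-\frac1{32}\Big)n+O(1)$.
\end{theorem}

In particular, neither bound in \eqref{old} gives the right asymptotics.

\begin{cor}
If $n$ is large enough, then $2.33n<\rr(P_n,P_n)<3.97n$.
\end{cor}

Since $C_n$ contains $P_n$, we also get a bound for cycles. For even $n$ it improves the bound $\rr(C_n,C_n)\ge 2n-1$ from \cite{cdll}.

\begin{cor}
$\rr(C_n,C_n)\ge \frac73n-O(\sqrt n)$.
\end{cor}

Our proof of the upper bound shares some features with the proof by Adamski and Bednarska-Bzd\k{e}ga \cite{ab} that $\rr(C_4,P_n)=2n-2$ for $n\ge8$. There Builder has a budget of two rounds per vertex. A blue path built within the budget is contracted to an edge, so that only its ends matter afterwards, and the threat of a red $C_4$ makes Painter produce such paths. Our budget is also two rounds per vertex, and we join paths of both colours only at their ends, much as if they were contracted edges. We show that such a path can be joined to another one for three rounds, whatever its length. Hence a path on $\ell$ vertices is worth $2\ell-3$ rounds to Builder. In our game there is no short cycle to threaten with. Instead, Builder makes Painter choose between letting a red path grow to $n$ vertices and conceding linearly many short paths which cost less than they are worth.

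Two further ingredients of Builder's strategy are known. The last phase of the play is the two-path strategy from \cite{gkp}. Red paths running through the ends of blue paths were used in \cite{abb} and \cite{bb}. For the lower bound we use potentials depending on vertex degrees, as in \cite{mp} and \cite{aa}. Painter needs one potential for each colour, and she keeps the two balanced by Blackwell's approachability rule \cite{blackwell}.

Theorem \ref{main} does not determine the asymptotics of $\rr(P_n,P_n)$, and we have not tried to optimise the constant $1/32$. For fixed $\ell$ the ratio $\rr(P_\ell,P_n)/n$ converges \cite{bc}. We expect the same on the diagonal, but we cannot prove it.

\begin{conjecture}
The sequence $\rr(P_n,P_n)/n$ converges.
\end{conjecture}

In Section \ref{prelim} we state two auxiliary theorems, one for each player, and prepare Builder's tools. The two theorems are proved in Sections \ref{builder} and \ref{painter}. The main theorem is deduced in Section \ref{final}.

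\section{Preliminaries}\label{prelim}

From now on the game is $\R(P_n,P_n)$, and every procedure described below is abandoned as soon as the game ends. We write $v(H)$ for the number of vertices of $H$. A vertex is \emph{free} if it has not been used in the play so far. We allow Builder to select an edge that is already coloured; the edge keeps its colour and the round is counted. This cannot shorten the game.

A \emph{system} is a family of nonempty, vertex-disjoint, monochromatic paths on the board. It consists of two \emph{main} paths, a red one $R$ and a blue one $B$, and any number of \emph{spare} paths. A one-vertex path may be declared red or blue. If a system has $N$ vertices and $p$ spare paths, then its \emph{value} is
$$2N-3p.$$
Thus a spare path on $\ell$ vertices contributes $2\ell-3$ to the value, and a spare edge contributes $1$. The \emph{red weight} $\wred$ is the number of vertices on the red paths of the system plus twice the number of red spare paths. The \emph{blue weight} $\wblue$ is defined in the same way. A system is \emph{light} if both weights are at most $n$.

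Builder will modify his system during the game. If a spare path loses all its vertices, it is removed. If a main path loses all its vertices, it is replaced by a free vertex. Both conventions only increase the value.

Theorem \ref{main} rests on the next two results.

\begin{theorem}\label{main2}
There is a constant $C$ with the following property. Let $n\ge 800$ and $k=\lfloor n/32\rfloor$. Builder can play so that either the game ends within $4n-k+C$ rounds, or for some $t$ the board after $t$ rounds contains a light system of value at least $t+k-C$.
\end{theorem}

\begin{theorem}\label{main3}
Painter can play so that for every $t$, after $t$ rounds each of the red graph and the blue graph has at most $3t/7+2\sqrt t$ vertices of degree at least two.
\end{theorem}

The rest of this section is devoted to four lemmata on systems. Suppose that $p$ is an end of a red path $P$, that $q$ is an end of a blue path $Q$, and that $p\notin V(Q)$, $q\notin V(P)$. Builder \emph{links} $P$ and $Q$ by selecting $pq$. If this edge is red, he appends $q$ to $P$; if it is blue, he appends $p$ to $Q$. In either case the two paths now have a common end.

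\begin{lemma}\label{splice}
Let $P$ be a red and $Q$ a blue spare path of a system. In three rounds Builder can raise the value by at least $3$ without increasing either weight. If an edge between an end of $P$ and an end of $Q$ is already coloured, two rounds suffice.
\end{lemma}

\begin{proof}
Builder links $P$ and $Q$, using the coloured edge if there is one, and obtains a common end $x$. He links $R$ and $B$ and obtains a common end $y$. Then he selects $xy$. By symmetry assume that it is red. The edge $xy$ joins the two red paths into one, which is the new main path $R$. Builder deletes $x$ from $Q$ and $y$ from $B$, so that the paths are disjoint again.

No vertex has left the system and the number of spare paths has dropped, so the value has grown by at least $3$. The red paths have gained at most two vertices and there is one red spare path fewer. The blue paths have gained nothing.
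\end{proof}

We call this operation a \emph{splice}. In a splice one of $P,Q$ is absorbed by the main path of its colour, and the other main path loses at most one vertex. The spare path which is not absorbed loses an end if the edge linking $P$ and $Q$ has the colour opposite to its own, and otherwise it is unchanged.

The next lemma justifies the definition of the value. It plays the role of the contraction lemma in \cite{ab}.

\begin{lemma}\label{merge}
If the board contains a light system of value $V$, then Builder can end the game within $4n-V+3$ further rounds.
\end{lemma}

\begin{proof}
We divide the play into steps of at most three rounds, grouped in three phases. We will check the following.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Every step raises the value by at least the number of its rounds, and the value does not drop between steps.
\item\label{b} Whenever a step begins, the value is at most $4n$.
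\end{enumerate}
It follows that at most $4n-V$ rounds precede any step, which proves the lemma.

\medskip\noindent\emph{Phase 1.}
As long as there are spare paths of both colours, Builder performs splices. By Lemma \ref{splice}, condition \ref{a} holds and the system stays light. A light system has at most $2n$ vertices, so \ref{b} holds too.

\medskip\noindent\emph{Phase 2.}
By symmetry we may now assume that all spare paths are blue. We call $B$ and the spare paths \emph{pieces}, and denote their number by $c$. As long as $c\ge2$, Builder discards one-vertex pieces; each of them raises the value by $1$. The phase lasts until $c=1$.

The pieces will stay pairwise disjoint, and each will have at least two vertices, but they may meet $R$. Fix an end of $R$ and call it the \emph{top}; vertices are added to $R$ and removed from it only at this end. Between steps, every vertex of $R$ is of one of three kinds.
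\begin{itemize}
\item A \emph{plain} vertex lies on no piece.
\item An \emph{active} vertex is an end of a piece. It is joined by a blue edge to its \emph{bud}, a vertex outside $R$ and outside all pieces. Distinct active vertices have distinct buds.
\item A \emph{hidden} vertex is an inner vertex of a piece.
\end{itemize}
Let $N$ be the number of vertices in the union of $R$, the pieces and the buds. We define the value as $2N-3(c-1)$. At the start all vertices of $R$ are plain, so this agrees with the previous definition. Builder maintains the following property.
\begin{itemize}
\item[$(*)$] If there is a hidden vertex, then there are at least $c-1$ active vertices, and all of them are closer to the top than all hidden vertices.
\end{itemize}

We describe one step. Since $c\ge2$, property $(*)$ shows that the top $r$ is plain or active. Call an end of a piece \emph{available} if it lies outside $R$ and its piece does not contain $r$.

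Suppose that no end is available. Then both ends of every piece not containing $r$ are active, so there are at least $2c-1\ge 3$ active vertices. Builder takes the active vertex farthest from the top and extends its piece by its bud. This vertex, which is not $r$, becomes hidden. At least $2c-2$ active vertices remain, so $(*)$ holds, and the value is unchanged. Builder repeats this until some end $q$ is available. Then he selects $rq$.

\smallskip
\emph{Case 1: $r$ is active and $rq$ is blue.}
The edge $rq$ joins two pieces into one. Builder removes $r$ from $R$ and forgets its bud. Both $c$ and the number of active vertices drop by one, so $(*)$ holds. As $N$ drops by at most one, the value grows by at least $1$ in one round.

\smallskip
\emph{Case 2: $r$ is plain or $rq$ is red.}
If $rq$ is red, Builder appends $q$ to $R$. Otherwise $r$ is plain and he appends $r$ to the piece of $q$. Either way the current top $x$ is an end of a piece $Q$ and has no bud. Builder selects $xz$, where $z$ is a free vertex.

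If $xz$ is blue, then $x$ becomes active with the bud $z$. If $xz$ is red, then Builder appends $z$ to $R$ and deletes $x$ from $Q$. As long as the new end of $Q$ is a hidden vertex, he deletes it from $Q$ too. The deleted vertices stay on $R$ and become plain. For either colour, $N$ grows by one, so the value grows by $2$ in two rounds, and $(*)$ holds.

The other end of $Q$ is not hidden, so $Q$ does not become empty. If only one vertex of $Q$ is left, Builder discards $Q$. If this vertex was active, it becomes plain and its bud is forgotten. Then $N$ and $c$ drop by one and at most one active vertex is lost. Thus $(*)$ is preserved and the value grows by $1$.

\smallskip
This proves \ref{a}. To prove \ref{b}, put $M=N-v(R)$, and let $\varepsilon=1$ if the top is plain and $\varepsilon=0$ otherwise. We claim that $M+c+\varepsilon$ never increases. Hiding a vertex changes none of the three terms, and discarding a piece decreases $M$ and $c$. In Case 1 the vertex $r$ leaves $R$ and its bud is forgotten, so $M$ is unchanged, while $c$ drops by one. In Case 2, before a possible discard, $c$ is unchanged and we have the following.
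\begin{center}
\begin{tabular}{l|l|c|l}
colour of $rq$ & colour of $xz$ & change of $M$ & change of $\varepsilon$\\
\hline
red & red & $-1$ & at most $1$\\
red & blue & $0$ & at most $0$\\
blue & red & $0$ & $0$\\
blue & blue & $+1$ & $-1$
\end{tabular}
\end{center}
The claim follows. If $c\ge2$ at the start of the phase, then at that moment $M+c\le M+2(c-1)=\wblue\le n$. Hence $M\le n$ whenever a step begins. Also $v(R)<n$, because the game is not over. So $N\le 2n$ and \ref{b} holds.

\medskip\noindent\emph{Phase 3.}
Now $c=1$. Builder extends the only piece by its buds, if any, and calls it $B$. The paths $R$ and $B$ may intersect, and the value is $2N$, where $N=|V(R)\cup V(B)|$.

Before each step, as long as an end of one of the two paths lies on the other, Builder deletes this end from the former path. This does not decrease $N$. Then he links $R$ and $B$, obtains a common end $x$, and selects $xz$ for a free vertex $z$. He appends $z$ to the path having the colour of $xz$. So $N$ grows by one in two rounds, which gives \ref{a}. While the game is not over we have $N\le 2n-2$, which gives \ref{b}.
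\end{proof}

By Lemma \ref{merge}, Builder saves one round each time the value grows by one more than the number of rounds played. We call such an event a \emph{success}. The last two lemmata describe two ways of playing for a success. Both use up blue spare edges.

\begin{lemma}\label{trial}
Suppose that a system contains a red spare path $P$ with $v(P)\ge2$ and two blue spare edges. Builder can play a \emph{trial} of at most five rounds with one of the following outcomes.
\begin{enumerate}[label=(\roman*)]
\item \emph{Failure.} The value grows by at least the number of rounds and neither weight increases. Either $P$ is absorbed by $R$ and both edges remain spare edges, or $v(P)\ge3$, one edge is used up and $P$ loses one vertex.
\item \emph{Success.} The value grows by more than the number of rounds, $\wblue$ does not increase, and $\wred$ increases by at most $3$. At most two edges are used up. The path $P$ either ceases to be a spare path, or it ends up with at least $2$ and at most $v(P)+3$ vertices.
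\end{enumerate}
Other spare paths are unaffected, and $v(R)$ drops by at most the number of edges used up.
\end{lemma}

\begin{proof}
Let $a$ be an end of $P$ and let $xy$, $x'y'$ be the two blue edges. Builder selects $ax$.

Suppose first that $ax$ is blue. In two more rounds Builder completes the splice of $P$ and $xy$. Either $P$ is absorbed and $xy$ is unchanged, or $xy$ is absorbed and $P$ loses $a$. This is a failure, unless $P$ is left with a single vertex. In that case Builder discards $P$, the value grows by one more, and we have a success.

Suppose now that $ax$ is red. Builder selects $xx'$ and, if it is red, he also selects $x'y$. Each of the three possibilities is a success.
\begin{itemize}
\item The edge $xx'$ is blue. The two edges are replaced by the blue spare path $yxx'y'$. The value grows by $5-2=3$ in two rounds, and $\wblue$ drops by $2$.
\item Both $xx'$ and $x'y$ are red. Builder extends $P$ by $x,x',y$ and discards $y'$. The value grows by $6-2=4$ in three rounds. The weight $\wred$ grows by $3$, and $\wblue$ drops by $8$.
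\item The edge $xx'$ is red and $x'y$ is blue. The two edges are replaced by the blue spare path $xyx'y'$, which raises the value by $3$ and lowers $\wblue$. The edge $ax$ between the ends of this path and $P$ is already coloured, so Builder splices them in two rounds. Since $ax$ is red, $P$ is absorbed or unchanged. Altogether the value grows by at least $6$ in five rounds.
\end{itemize}
The path $R$ loses a vertex only in a splice in which a blue path is absorbed, and then at least one edge is used up.
\end{proof}

\begin{lemma}\label{comb}
Given a list of blue spare edges of a system, Builder can play a \emph{run}, in which he uses up one edge of the list in each round, and some rounds are marked as successes. If he stops after $j$ rounds with $q$ successes, then he has a system such that:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} the value has grown by at least $j+q-2$;
\item\label{c2} $v(R)$ has grown by at least $j-3q-1$;
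\item\label{c3} the $j$ edges have been replaced by $q$ blue spare paths, each on four or five vertices, and $B$ and all other spare paths are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an end of $R$ as the top. During the run some vertices of $R$ have \emph{tails}. The tail of a vertex is a blue path starting at it, whose other vertices belong neither to the system nor to another tail. Initially there are no tails.

In each round Builder removes the next edge $xy$ of the list from the system and selects $rx$, where $r$ is the top.
\begin{enumerate}[label=(\arabic*)]
\item If $rx$ is red, then $x$ is appended to $R$ and gets the \emph{short} tail $xy$. The value grows by $2-1=1$.
\item If $rx$ is blue and $r$ has no tail, then $r$ gets the \emph{long} tail $rxy$. The value drops by $1$.
\item If $rx$ is blue and $r$ has a tail, then the tail and $rxy$ form a blue path. It becomes a spare path and $r$ is removed from $R$. This round is a success. The value grows by at least $5-2-1=2$ if the tail was short, and by at least $7-2-1=4$ if it was long.
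\end{enumerate}
When Builder stops, he forgets all tails. Part \ref{c3} is clear.

Vertices with tails are always closer to the top than vertices without tails. So a round of type (2) is possible only when there are no tails, and at most one long tail exists at any time. Hence every round of type (2), except possibly the last one, is paired with a later success which removes its long tail. Such a pair raises the value by at least $3$ in two rounds, and \ref{c1} follows. Moreover, there are at most $q+1$ rounds of type (2), so there are at least $j-2q-1$ rounds of type (1). Only the $q$ successes remove vertices from $R$, which gives \ref{c2}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{builder}

Recall that $k=\lfloor n/32\rfloor\ge25$. Put $m=\lfloor k/5\rfloor$, so that $m\ge 5$ and $4m+5\le k$.

\subsection{Builder's strategy}

Builder starts with the system in which $R$ and $B$ are single free vertices. He \emph{buys} an edge by selecting an edge between two free vertices and adding it to the system as a spare path. This takes one round and raises the value by one. At every moment $g$ denotes the number of successes so far, in trials and in runs together.

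\begin{itemize}
\item Stage 1.

Builder buys edges until $6k+1$ of them have the same colour. By symmetry we assume that this colour is blue. These blue edges form the \emph{reserve}. At most $6k$ red edges have been bought.

\item Stage 2.

Builder keeps another set of blue spare edges, the \emph{pile}, which is initially empty. He repeatedly applies the first applicable rule below. He stops as soon as $g=k$, even in the middle of a run.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} If there is a red spare path, Builder plays a trial with this path and two edges of the reserve.
\item\label{s2} If $v(R)\le n-3(k-g)-4$, Builder buys an edge. If it is blue, he puts it on the pile. If the pile now has $m$ edges, he plays a run on all of them.
\item\label{s3} Otherwise Builder plays a run on the whole reserve.
\end{enumerate}
\end{itemize}

Edges which are used up leave the reserve or the pile. By Lemma \ref{trial}, all red spare paths have at least two vertices throughout Stage 2.

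\subsection{The reserve is large enough}

Let $h$ be the number of edges in the reserve, and let $e$ be the sum of $v(P)-2$ over all red spare paths $P$. Then $e\ge0$, and at the start of Stage 2 we have $h-e=6k+1$. By Lemma \ref{trial}, a failure does not decrease $h-e$, and a successful trial decreases it by at most $2+3=5$. Rule \ref{s2} changes neither $h$ nor $e$. Hence, until \ref{s3} is applied,
\begin{equation}\label{reserve}
h\ge 6k+1-5g\ge 6(k-g)+1.
\end{equation}
In particular, the two edges needed in \ref{s1} are always there.

Suppose that \ref{s3} is applied, and let $u=k-g$ at that moment. Then $v(R)\ge n-3u-3$. If the run used up the whole reserve with at most $u-1$ successes, then by \eqref{reserve} and Lemma \ref{comb}\ref{c2} we would have
$$v(R)\ge (n-3u-3)+(6u+1)-3(u-1)-1=n.$$
So during this run either $g$ reaches $k$ or the game ends. Thus \ref{s3} is applied at most once.

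\subsection{The system stays light}

By a \emph{moment} of Stage 2 we mean a time when the game is not over and no trial is in progress. If a run is in progress, we consider the system which Builder would get by stopping it. We show that at every moment
\begin{equation}\label{weights}
\wred\le n\qquad\text{and}\qquad \wblue\le n-7(k-g).
\end{equation}

If there is no red spare path, then $\wred=v(R)<n$. We claim that if there is one, then $\wred\le n-3(k-g)$. This holds after Stage 1, since then $\wred\le 24k+1\le n-3k$. It holds when a red edge is bought in \ref{s2}, since then $\wred=v(R)+4$. It is preserved by trials, because $\wred$ grows only in a success and then by at most $3$. Runs are played only when there is no red spare path. This proves the first inequality.

After Stage 1 we have $\wblue=24k+5$. Trials do not increase $\wblue$. An edge adds $4$ to $\wblue$ for as long as it is on the pile. By Lemma \ref{comb}\ref{c3}, every success in a run adds at most $7$. Therefore
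$$\wblue\le 24k+5+4m+7g\le 25k+7g\le n-7(k-g).$$

\subsection{The number of rounds}

We first bound the number of runs. By Lemma \ref{comb}\ref{c2}, every completed run on the pile increases $v(R)+3g$ by at least $m-1$. Apart from runs, this quantity can drop only in trials. By Lemma \ref{trial}, the total drop in all trials is at most $6k+1$, the initial size of the reserve. At every moment $v(R)+3g\le n+3k$. So the number of runs started is at most
$$\frac{n+9k+1}{m-1}+2,$$
which is at most an absolute constant $s$.

Consider a moment after $t$ rounds, and let $V$ be the value of the system. Buying an edge raises the value by the number of rounds played. Together with Lemma \ref{trial} and Lemma \ref{comb}\ref{c1}, this gives
\begin{equation}\label{gain}
V\ge t+g-2s.
\end{equation}
On the other hand $V\le 2(\wred+\wblue)$, so \eqref{weights} and \eqref{gain} imply that
$$t\le 4n-14(k-g)-g+2s\le 4n-k+2s.$$
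Consecutive moments are at most five rounds apart. Hence Stage 2 is finite, and if the game ends during it, then it ends within $4n-k+2s+5$ rounds. Otherwise Stage 2 ends with $g=k$. Then the system is light by \eqref{weights}, and its value is at least $t+k-2s$ by \eqref{gain}. The theorem holds with $C=2s+5$. \qed

\section{Proof of Theorem \ref{main3}}\label{painter}

A vertex has \emph{type} $(i,j)$ if $i$ is the minimum of $2$ and its red degree, and $j$ is the minimum of $2$ and its blue degree. Define $f(i,j)$ by the following table.
\begin{center}
\begin{tabular}{c|ccc}
$f(i,j)$ & $j=0$ & $j=1$ & $j=2$\\
\hline
$i=0$ & $0$ & $1$ & $0$\\
$i=1$ & $11$ & $10$ & $4$\\
$i=2$ & $28$ & $28$ & $28$
\end{tabular}
\end{center}
A vertex of type $(i,j)$ contributes $f(i,j)$ to the \emph{red potential} $F$ and $f(j,i)$ to the \emph{blue potential} $F'$. Both potentials start at $0$ and all contributions are nonnegative. Thus at most $F/28$ vertices have red degree at least two, and at most $F'/28$ vertices have blue degree at least two.

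\subsection{One round}

When a vertex receives a new red edge, its contribution to $(F,F')$ changes by a vector $(\alpha,\gamma)$. When it receives a new blue edge, the change is $(\gamma,\beta)$, with the same $\gamma$. The numbers $\alpha,\beta,\gamma$ depend on the type of the vertex before the round and are listed below. For the type $(j,i)$ one takes the column of $(i,j)$ with $\alpha$ and $\beta$ interchanged.
\begin{center}
\begin{tabular}{c|cccccc}
type & $(0,0)$ & $(1,0)$ & $(1,1)$ & $(2,0)$ & $(2,1)$ & $(2,2)$\\
\hline
$\alpha$ & $11$ & $17$ & $18$ & $0$ & $0$ & $0$\\
$\beta$ & $11$ & $9$ & $18$ & $4$ & $24$ & $0$\\
$\gamma$ & $1$ & $-1$ & $-6$ & $0$ & $0$ & $0$
\end{tabular}
\end{center}
For every type we have $\alpha+\beta-2\gamma\ge0$ and $\alpha+\beta+2\gamma\le 24$.

\begin{lemma}\label{round}
Let $\lambda,\mu\ge0$ and $\lambda+\mu=1$. Painter can colour any selected edge so that $\lambda F+\mu F'$ grows by at most $12$.
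\end{lemma}

\begin{proof}
Colour the edge red with probability $\mu$ and blue with probability $\lambda$. The expected change in the contribution of either end to $\lambda F+\mu F'$ is
$$\mu(\lambda\alpha+\mu\gamma)+\lambda(\lambda\gamma+\mu\beta)
=\gamma+\lambda\mu(\alpha+\beta-2\gamma)\le\frac{\alpha+\beta+2\gamma}{4}\le 6,$$
since $\lambda\mu\le1/4$. So the expected total change is at most $12$, and one of the two colours is as required.
\end{proof}

\subsection{Painter's strategy}

After $t$ rounds, put
$$X=\max(F-12t,0)\qquad\text{and}\qquad Y=\max(F'-12t,0).$$
In the next round Painter applies Lemma \ref{round} with $(\lambda,\mu)$ proportional to $(X,Y)$. If $X=Y=0$, she takes $\lambda=\mu=1/2$.

Suppose that in this round $F$ changes by $12+\delta$ and $F'$ changes by $12+\delta'$. The choice of the colour gives $X\delta+Y\delta'\le0$. By the second table, each potential changes by a number between $-12$ and $48$, so $|\delta|,|\delta'|\le36$. The new values of $X$ and $Y$ are at most $|X+\delta|$ and $|Y+\delta'|$, respectively, and
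$$(X+\delta)^2+(Y+\delta')^2\le X^2+Y^2+2\cdot36^2<X^2+Y^2+56^2.$$
By induction, $X^2+Y^2\le 56^2t$ after $t$ rounds. Hence both $F$ and $F'$ are at most $12t+56\sqrt t$. Dividing by $28$ proves the theorem. \qed

\section{Proof of Theorem \ref{main}}\label{final}

For the upper bound we may assume that $n\ge800$. Builder follows Theorem \ref{main2}. If the game has not ended within that strategy, then after some $t$ rounds he has a light system of value $V\ge t+k-C$. By Lemma \ref{merge} he wins after at most $t+4n-V+3$ rounds in total. In both cases the game lasts at most $4n-\lfloor n/32\rfloor+C+3$ rounds.

For the lower bound, Painter follows Theorem \ref{main3}. If a monochromatic $P_n$ appears after $t$ rounds, then its $n-2$ inner vertices have degree at least two in its colour, so $n-2\le 3t/7+2\sqrt t$. Hence either $t>7n/3$, or
$$t\ge \frac73(n-2)-\frac{14}{3}\sqrt{\frac{7n}{3}}\ge \frac73n-8\sqrt n-5.$$
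This completes the proof. \qed

\end{document}
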